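\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem*{previousresult}{Theorem}

\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cc}{\boldsymbol{c}}

\begin{document}

\title[A Short Proof of the Killing Scale Criterion]{A Short Proof of the Killing Scale Criterion for Conformal Killing Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Goodwin, Gover and Leistner. On a conformally flat manifold, their theorem decides whether a conformal Killing tensor of any rank is the trace-free part of a Killing tensor for a given Einstein metric of nonzero scalar curvature in the conformal class. We prove sufficiency of their criterion by writing down the Killing tensor. The formula is global, and it is also valid for normal solutions on curved manifolds. We deduce necessity from the antipodal symmetry of Killing tensors on a quadric, which we prove directly. We also give brief proofs of their two criteria in rank two.
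\end{abstract}
\maketitle

\section{Introduction}

On a pseudo-Riemannian manifold $(M,g)$, we regard a symmetric tensor $r_{a_1\cdots a_\ell}$ as the polynomial $r(u)=r_{a_1\cdots a_\ell}u^{a_1}\cdots u^{a_\ell}$ on tangent vectors. The \textit{Killing equation}
\[
\nabla_{(a_0}r_{a_1\cdots a_\ell)}=0
\]
says that $r(\dot\gamma)$ is constant along every geodesic $\gamma$. The \textit{trace-free part} of $r$ is the unique trace-free symmetric tensor $k$ for which $r(u)-k(u)$ is divisible by $|u|^2=g(u,u)$. When $r$ is Killing, $k$ is a \textit{conformal Killing tensor}, meaning that $\nabla_{(a_0}k_{a_1\cdots a_\ell)}$ is pure trace. This condition is conformally invariant if $k$ is given weight $2\ell$.

Throughout, $(M,\cc)$ is a conformal manifold of any signature and of dimension $n\ge3$, with conformal metric $\boldsymbol g$, and $\ell\ge2$. Nothing is lost by taking $M$ connected. A \textit{scale} is a density $\sigma$ of weight one whose zero set $\Z(\sigma)$ is nowhere dense. It defines a metric $g=\sigma^{-2}\boldsymbol g$ on $M\setminus\Z(\sigma)$. It is a \textit{Killing scale} for a conformal Killing tensor $k$ if $\sigma^{-2\ell}k$ is the trace-free part of a Killing tensor of $g$. It is a \textit{local Killing scale} if this holds near each point of $M\setminus\Z(\sigma)$.

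Gover, Kress and Leistner described Einstein Killing scales in rank two, using the scale tractor $I_A=D_A\sigma$ and the full prolongation $K$ of $k$ (see Section~\ref{Sec:Tr}).

\begin{previousresult}[{\cite[Theorem 4.25]{GKL}}]
Suppose that $\ell=2$, that $(M,\cc)$ is conformally flat, and that $I$ is parallel and non-null. Then the Killing scale condition is equivalent to $I^AK_{AB[CD}I_{E]}=0$.
\end{previousresult}

The main theorem of Goodwin, Gover and Leistner \cite[Theorem 6.8]{GGL} extends this to every rank. Our purpose is to give a simpler proof of it.

\begin{theoremA}[Theorem \ref{Thm:Main}]\label{Thm:A}
Let $k$ be a conformal Killing tensor of rank $\ell$ on a conformally flat manifold, with full prolongation $K_{A_1B_1\cdots A_\ell B_\ell}$. Suppose that $I_A=D_A\sigma$ is parallel and non-null. Then $\sigma$ is a Killing scale for $k$ if and only if
\begin{equation}\label{Eqn:Crit}
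I^{A_1}K_{A_1B_1[A_2B_2}I_{C_2]}\cdots{}_{[A_\ell B_\ell}I_{C_\ell]}=0.
\end{equation}
Here the left side denotes $I^{A_1}K_{A_1B_1\cdots A_\ell B_\ell}I_{C_2}\cdots I_{C_\ell}$, skewed over each of the triples $A_iB_iC_i$ with $i\ge2$.
\end{theoremA}

The proof in \cite{GGL} passes to projective tractors and their BGG sequence. It determines the image of the trace-free projection on tractors orthogonal to $I$ by an argument with adjoints. It then obtains a parallel preimage of $K$ from Littlewood's branching rule, multiplicity freeness and Schur's Lemma, in terms of eigenvalues that are computed there for $\ell=2$.

We use none of these steps. For sufficiency, we expand $k(u)$ by the binomial theorem and make one substitution, after which each term is visibly constant along geodesics. This also gives an explicit form of \cite[Theorem 6.9]{GGL}, which concerns \textit{normal} solutions, those with $K$ parallel.

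\begin{theoremA}[Theorem \ref{Thm:Suff}]\label{Thm:B}
On any conformal manifold, suppose that $K$ and $I$ are parallel, that $I$ is non-null, and that \eqref{Eqn:Crit} holds. Then formula \eqref{Eqn:r} defines a Killing tensor of $g$ whose trace-free part is $k$.
\end{theoremA}

For necessity, we note that $g$ is locally the metric of a quadric. Killing tensors on the quadric are invariant under the antipodal map, and for $k$ this invariance is exactly \eqref{Eqn:Crit}.

Several ingredients come from earlier work. The decomposition of $K$ relative to $I$, the trace relation between its components, and the reflection in $I$ all appear in \cite[Lemma 6.6 and Theorem 6.7]{GGL}. Building first integrals from tractors that are parallel along curves is the method of \cite{GST,GS}. The polynomial form of Killing tensors in constant curvature is classical \cite{Tak,Tho,MMS}. Our proof of it uses interpolation along connecting geodesics, a device that we take from Kruglikov and Matveev \cite{KM}. What we add is formula \eqref{Eqn:r} in all ranks, and the resulting direct route to Theorem~\ref{Thm:A}.

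Section~\ref{Sec:Tr} fixes notation and states the standard facts that we use. Section~\ref{Sec:HR} contains the whole proof of Theorems \ref{Thm:A} and \ref{Thm:B}. Section~\ref{Sec:Two} is a supplement, which derives the rank two criteria of \cite{GGL} for arbitrary scales and for null Einstein scales.

\section{Conformal Tractors}\label{Sec:Tr}

\subsection{Scales}
We follow \cite{BEG}. The standard tractor bundle $\T$ has rank $n+2$. It carries a metric $h=\langle\cdot,\cdot\rangle$ and a metric connection $\nabla$, which is flat when $\cc$ is conformally flat.

Given a scale $\sigma$, we calculate on $M\setminus\Z(\sigma)$ with the metric $g$, and trivialise densities so that $\sigma=1$. (Where $\sigma$ is negative we may replace it by $-\sigma$.) The bundle $\T$ is then spanned by tractors $X,Z_a,Y$, whose only nonzero inner products are $\langle X,Y\rangle=1$ and $\langle Z_a,Z_b\rangle=g_{ab}$. With $\mathsf P$ the Schouten tensor and $J$ its trace,
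\begin{equation}\label{Eqn:XZ}
\nabla_aX=Z_a,\qquad \nabla_aZ_b=-\mathsf P_{ab}X-g_{ab}Y,\qquad I=Y-\tfrac Jn X.
\end{equation}
For tangent vectors $u,v$ we write $U=u^aZ_a$ and $V=v^aZ_a$.

If $I$ is parallel, then $\kappa:=|I|^2=-2J/n$ is constant and $g$ is Einstein, with $\mathsf P=-\frac\kappa2g$. In that case
\begin{equation}\label{Eqn:Ein}
\nabla_aZ_b=-g_{ab}\,(I-\kappa X).
\end{equation}

\subsection{The Full Prolongation}
Let $\V$ be the bundle of trace-free tractors $K_{A_1B_1\cdots A_\ell B_\ell}$ that are skew in each pair $A_iB_i$, are symmetric under permutations of the pairs, and satisfy $K_{[A_1B_1A_2]B_2\cdots}=0$. We view $K$ as a symmetric $\ell$-linear form on $\Lambda^2\T$, with $(\xi\wedge\eta)^{AB}=\xi^{[A}\eta^{B]}$. Its \textit{top slot} is the trace-free symmetric tensor
\[
k(u)=K(X\wedge U,\dots,X\wedge U).
\]
We use the following basic facts about the first BGG operator of $\V$ \cite{CSS,CD}, in which $\partial^*$ is the Kostant codifferential.
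\begin{enumerate}[(P1)]
\item Each trace-free symmetric tensor $k$ is the top slot of a unique section $K$ of $\V$ with $\partial^*\nabla K=0$, its \textit{full prolongation}. In particular, a parallel section with zero top slot is zero.
\item The tensor $k$ is conformal Killing if and only if $\nabla K$ takes values in the image of $\partial^*$. On a conformally flat manifold this is equivalent to $\nabla K=0$.
\end{enumerate}

Finally we restate the criterion. Contracting the triple $A_iB_iC_i$ of \eqref{Eqn:Crit} with a trivector $T$ inserts the bivector $T^{ABC}I_C$ into $K$. For any $I\ne0$, these bivectors fill out $\Lambda^2I^\perp$. So \eqref{Eqn:Crit} is equivalent to
\begin{equation}\label{Eqn:Crit2}
K(I\wedge\xi,F_2,\dots,F_\ell)=0\qquad\text{for all }\xi\in\T\text{ and }F_2,\dots,F_\ell\in\Lambda^2I^\perp.
\end{equation}

\section{Conformal Killing Tensors of Arbitrary Rank}\label{Sec:HR}

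In this section $I$ is parallel and $\kappa\ne0$. Put
\[
W=I^\perp,\qquad E=I/\kappa,\qquad y=X-E.
\]
Then $y$ and the $Z_a$ lie in $W$, and \eqref{Eqn:XZ} and \eqref{Eqn:Ein} give
\begin{equation}\label{Eqn:y}
|y|^2=-1/\kappa,\qquad \nabla_ay=Z_a,\qquad \nabla_aZ_b=\kappa\,g_{ab}\,y.
\end{equation}
Since $\Lambda^2\T=(E\wedge W)\oplus\Lambda^2W$, a section $K$ of $\V$ is determined by its components
\[
K_j(w_1,\dots,w_j;F_{j+1},\dots,F_\ell)=K(E\wedge w_1,\dots,E\wedge w_j,F_{j+1},\dots,F_\ell),
\]
where $0\le j\le\ell$, $w_i\in W$ and $F_i\in\Lambda^2W$. Let $\tau$ be the parallel reflection of $\T$ that fixes $W$ and sends $E$ to $-E$. Then $\tau^*K$ is the section of $\V$ with components $(-1)^jK_j$.

\begin{lemma}\label{Lem:Even}
Condition \eqref{Eqn:Crit} holds if and only if $K_j=0$ for all odd $j$, that is, if and only if $\tau^*K=K$.
\end{lemma}

\begin{proof}
By \eqref{Eqn:Crit2}, the condition says that $K_1=0$. Let $e_i$ be an orthonormal basis of $W$, with $\epsilon_i=|e_i|^2$. As $K$ is trace-free,
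\[
\kappa\,K(E\wedge w,E\wedge w',\dots)=-\sum_i\epsilon_i\,K(e_i\wedge w,e_i\wedge w',\dots)
\]
for $w,w'\in W$. Hence $K_j=0$ implies $K_{j+2}=0$.
\end{proof}

We can now write down the Killing tensor. For a tangent vector $u$, set
\[
F=y\wedge U\in\Lambda^2W,\qquad Q=U\otimes U-\kappa|u|^2\,y\otimes y\in W\otimes W.
\]
Below, an exponent indicates a repeated argument, and each copy of $Q$ fills two of the $W$-arguments of $K_{2j}$.

\begin{theorem}\label{Thm:Suff}
Let $k$ be a normal conformal Killing tensor on any conformal manifold, and let $I$ be parallel and non-null. If \eqref{Eqn:Crit} holds, then
\begin{equation}\label{Eqn:r}
r(u)=\sum_{0\le 2j\le\ell}\binom{\ell}{2j}K_{2j}\big(Q^{j};F^{\ell-2j}\big)
\end{equation}
is a Killing tensor on $(M\setminus\Z(\sigma),g)$ with trace-free part $k$.
\end{theorem}

\begin{proof}
Since $F$ is linear and $Q$ is quadratic in $u$, the formula defines a symmetric tensor of rank $\ell$. Along a geodesic with velocity $u$, the length $|u|^2$ is constant, and \eqref{Eqn:y} gives $\dot y=U$ and $\dot U=\kappa|u|^2y$. Hence $\dot F=0$ and
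\[
\dot Q=\kappa|u|^2(y\otimes U+U\otimes y)-\kappa|u|^2(U\otimes y+y\otimes U)=0.
\]
Each $K_{2j}$ is parallel, so $r(u)$ is constant along the geodesic. Thus $r$ is Killing.

Next, $X\wedge U=E\wedge U+F$. By the binomial theorem and Lemma~\ref{Lem:Even},
\[
k(u)=\sum_{0\le 2j\le\ell}\binom{\ell}{2j}K_{2j}\big((U\otimes U)^{j};F^{\ell-2j}\big).
\]
As $Q\equiv U\otimes U$ modulo $|u|^2$, we have $r(u)\equiv k(u)$ modulo $|u|^2$.
\end{proof}

For $\ell=2$, formula \eqref{Eqn:r} reads $r=k-\kappa^{-1}K(I\wedge X,I\wedge X)\,g$, which is the trace adjustment found in \cite{GKL,GGL}.

For the converse we need one fact about quadrics. Let $W$ now be a vector space of dimension $n+1$ with a non-degenerate scalar product, and let
\[
S=\{y\in W:|y|^2=-1/\kappa\}.
\]
The orthogonal projection onto $T_yS=y^\perp$ is $\pi_yv=v+\kappa\langle v,y\rangle y$. Call a symmetric tensor field $s$ on $S$ \textit{polynomial} if $s_y(\pi_yv)$ is given by a polynomial in $(y,v)\in W\times W$.

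Polynomial fields that agree on a nonempty open set $O\subset S$ agree on all of $S$, even if $S$ is disconnected. Indeed, in orthonormal coordinates $(t,x)$ the quadric has equation $t^2=q(x)$, where the polynomial $q$ is not a square. On $S$, any polynomial reduces to the form $a(x)+t\,b(x)$. If it vanishes on $O$, then $a^2=qb^2$ identically, and so $a=b=0$.

\begin{lemma}\label{Lem:Anti}
Let $r$ be a Killing tensor of rank $\ell$ on a nonempty geodesically convex open set $O\subset S$. Then $r$ extends to a polynomial field on $S$ that is invariant under the antipodal map, so that $r_{-y}(-u)=r_y(u)$.
\end{lemma}

\begin{proof}
Let $\gamma\colon[0,1]\to O$ be a geodesic from $y$ to $z$. It solves $\ddot\gamma=\kappa|\dot\gamma|^2\gamma$, a linear equation with constant scalar coefficient, and so does its reverse. Hence there are scalars $\lambda,\mu$ with
\[
z=\lambda y+\mu\dot\gamma(0),\qquad y=\lambda z-\mu\dot\gamma(1).
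\]
So $\pi_yz=\mu\dot\gamma(0)$ and $\pi_zy=-\mu\dot\gamma(1)$. Since $r(\dot\gamma)$ is constant,
\begin{equation}\label{Eqn:Two}
r_y(\pi_yz)=(-1)^\ell\,r_z(\pi_zy)\qquad\text{for all }y,z\in O.
\end{equation}

Let $\mathcal P$ be the space of homogeneous polynomials of degree $\ell$ on $W$. The cone over $O$ is open, so no nonzero element of $\mathcal P$ vanishes on $O$. We can therefore choose points $z_i\in O$ whose evaluations form a basis of $\mathcal P^*$. Let $p_i\in\mathcal P$ be the dual basis. For fixed $y\in O$, the function $v\mapsto r_y(\pi_yv)$ lies in $\mathcal P$, so \eqref{Eqn:Two} gives
\[
r_y(\pi_yv)=\sum_ip_i(v)\,r_y(\pi_yz_i)=(-1)^\ell\sum_ip_i(v)\,r_{z_i}(\pi_{z_i}y).
\]
The right side is a polynomial $R(y,v)$, homogeneous of degree $\ell$ in each variable. Setting $r_y(u)=R(y,u)$ for $y\in S$ and $u\in T_yS$ gives the required extension.
\end{proof}

\begin{theorem}\label{Thm:Main}
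Let $k$ be a conformal Killing tensor of rank $\ell$ on a conformally flat manifold, and let $I=D\sigma$ be parallel and non-null. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item $\sigma$ is a Killing scale for $k$.
\item $\sigma$ is a local Killing scale for $k$.
\item The full prolongation $K$ satisfies \eqref{Eqn:Crit}.
\end{enumerate}
\end{theorem}

\begin{proof}
By (P2), $K$ is parallel. So (c) implies (a) by Theorem~\ref{Thm:Suff}, and (a) plainly implies (b).

Assume (b). Near a point of $M\setminus\Z(\sigma)$, let $r$ be a Killing tensor with trace-free part $k$. Trivialise $\T$ there by a parallel frame, so that $W$, $E$ and $K$ are constant. By \eqref{Eqn:y}, the map $y$ is a local isometry into $S$, with differential $u\mapsto U$. We use it to identify a small convex neighbourhood with an open set $O\subset S$. The formula
\[
k_y(u)=K\big((y+E)\wedge u,\dots,(y+E)\wedge u\big)
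\]
then extends $k$ to a polynomial field on $S$.

Extend $r$ to $S$ by Lemma~\ref{Lem:Anti}. Its trace-free part is formed from $r$ using $g$ and $g^{-1}=(h|_W)^{-1}+\kappa\,y\otimes y$, so it too is polynomial and invariant under the antipodal map. It equals $k$ on $O$, and hence on $S$. Therefore
\[
k_y(u)=k_{-y}(-u)=K\big((y-E)\wedge u,\dots,(y-E)\wedge u\big).
\]
The right side is the top slot of the parallel tractor $\tau^*K$. By (P1), $\tau^*K=K$ on $O$. Lemma~\ref{Lem:Even} now gives \eqref{Eqn:Crit} on $M\setminus\Z(\sigma)$, and by continuity on $M$.
\end{proof}

As in \cite{GGL}, conformal flatness is a hypothesis of the necessity statement. We make no claim about necessity on curved manifolds when $\ell\ge3$.

\section{Rank Two Conformal Killing Tensors}\label{Sec:Two}

For $\ell=2$, the paper \cite{GGL} also treats arbitrary scales and null Einstein scales, on any conformal manifold. We recover both results from a single one-form. Write $K(\xi,\eta,\zeta,\omega)=K(\xi\wedge\eta,\zeta\wedge\omega)$, and define
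\[
\theta(u)=K(X,U,X,I).
\]

\begin{lemma}\label{Lem:theta}
Let $k$ be any conformal Killing tensor of rank two and $\sigma$ any scale. Then $k+fg$ is a Killing tensor of $g$ if and only if $df=2\theta$.
\end{lemma}

\begin{proof}
The map $\partial^*$ acts on tractor indices through the skew endomorphisms $X\wedge Z_a$, and these annihilate the bivector $X\wedge U$. So (P2) gives $(\nabla_uK)(X,U,X,U)=0$. Along a geodesic, \eqref{Eqn:XZ} shows that $X\wedge U$ has derivative $-|u|^2X\wedge I$. Hence $k(u)+f|u|^2$ has derivative $|u|^2\big(df(u)-2\theta(u)\big)$.
\end{proof}

The next proof is essentially the calculation of \cite{GGL}, with Lemma~\ref{Lem:theta} in place of the half prolongation used there. We need only that the tractor $D$ operator satisfies $X^ED_E=0$ and $Z^E{}_aD_E=\nabla_a$ on unweighted tractors.

\begin{theorem}[{\cite[Theorem 4.4]{GGL}}]\label{Thm:Gen}
An arbitrary scale $\sigma$ is a local Killing scale for a rank two conformal Killing tensor $k$ if and only if
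\[
X^EZ^A{}_aZ^B{}_bX^D\Big(3I^CI_{[E}K_{AB]CD}-\sigma(D_{[E}I^C)K_{AB]CD}-\sigma I^CD_{[E}K_{AB]CD}\Big)=0.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{Lem:theta}, $\sigma$ is a local Killing scale exactly when $d\theta=0$. The tractor $\nabla_aZ_b$ is symmetric in $ab$, and the Bianchi symmetry gives
\[
K(X,V,U,I)-K(X,U,V,I)=K(U,V,X,I).
\]
Therefore
\begin{equation}\label{Eqn:dtheta}
\begin{aligned}
d\theta(u,v)=3K(U,V,X,I)&+K(X,V,X,\nabla_uI)-K(X,U,X,\nabla_vI)\\
&+(\nabla_uK)(X,V,X,I)-(\nabla_vK)(X,U,X,I).
\end{aligned}
\end{equation}
Contract the expression in the statement with $u^av^b$, using $\langle X,I\rangle=\sigma=1$ and $\langle Z_a,I\rangle=0$. Expanding the three skew-symmetrisations gives $-\frac13d\theta(u,v)$, term by term.
\end{proof}

\begin{theorem}[{\cite[Theorem 4.6]{GGL}}]\label{Thm:Null}
Let $k$ be a normal conformal Killing tensor of rank two, and let $I\neq0$ be parallel, possibly null. Then $\sigma$ is a local Killing scale for $k$ if and only if $I^AK_{AB[CD}I_{E]}=0$. If in addition some parallel tractor $\hat I$ has $\langle\hat I,I\rangle=1$, then this condition makes $\sigma$ a Killing scale.
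\end{theorem}

\begin{proof}
By \eqref{Eqn:Crit2}, the condition is
\begin{equation}\label{Eqn:Star}
K(\xi,\eta,\zeta,I)=0\qquad\text{for all }\xi,\eta\in I^\perp\text{ and }\zeta\in\T.
\end{equation}
By \eqref{Eqn:dtheta}, $d\theta(u,v)=3K(U,V,X,I)$, so \eqref{Eqn:Star} implies $d\theta=0$.

Conversely, suppose that $K(Z_b,Z_c,X,I)=0$. Put $N=I-\kappa X$ and $\beta_c=K(N,Z_c,X,I)$. Differentiating with \eqref{Eqn:Ein} gives
\[
K(Z_b,Z_c,Z_a,I)=g_{ab}\beta_c-g_{ac}\beta_b.
\]
Contract with $g^{ab}$. Since $K$ is trace-free and $g^{ab}Z_a\otimes Z_b=h^{-1}-X\otimes I-N\otimes X$, we get $-\beta_c=(n-1)\beta_c$, so $\beta=0$. As $N$ and the $Z_a$ span $I^\perp$, this proves \eqref{Eqn:Star} for $\zeta=X$. The bundle $I^\perp$ is parallel, so differentiating proves it for $\zeta=Z_a$. It is trivial for $\zeta=I$, and $X,Z_a,I$ span $\T$.

Finally, assume \eqref{Eqn:Star} and put $f=K(\hat I,X,X+\hat I,I)$. Both $X-\hat I$ and $U$ lie in $I^\perp$. So the Bianchi symmetry and \eqref{Eqn:Star} give $K(\hat I,X,U,I)=K(\hat I,U,X-\hat I,I)$, and then
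\[
df(u)=K(\hat I,U,X+\hat I,I)+K(\hat I,X,U,I)=2K(\hat I,U,X,I)=2\theta(u),
\]
using \eqref{Eqn:Star} again in the last step. By Lemma~\ref{Lem:theta}, $k+fg$ is a Killing tensor on $M\setminus\Z(\sigma)$.
\end{proof}

\end{document}
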